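\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}_{(n)}^\bullet}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}_{(n)}^\bullet}
\newcommand{\tM}{\widetilde{\mathcal{M}}_{(n)}^\bullet}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\g}{\mathbf{g}}
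\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Syn}{\operatorname{Syn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DA}{\operatorname{DA}}
\newcommand{\RigDA}{\operatorname{RigDA}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\W}{{\textstyle\bigwedge}}

\begin{document}

\title[The syntomic regulator in all degrees]{The syntomic regulator on polylogarithmic complexes in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Besser and de Jeu showed that on the first cohomology group of the polylogarithmic complex, and for symbols of special units, the syntomic regulator is a $p$--adic polylogarithm. We compute the regulator in every degree and for all symbols. For the function field of a smooth scheme over a $p$--adic ring of integers we write down a map from the whole complex to the syntomic complex, a $p$--adic counterpart of Goncharov's explicit regulator, and prove that it induces the regulator. For varieties of any dimension with arbitrary reduction we express the regulator through the action of Frobenius on the class of a polylogarithmic differential form. The proofs do not use the Beilinson--Soul\'e conjecture.
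\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$, with valuation ring $R$, uniformizer $\pi$, and residue field $\kappa$ of order $q$. Choose a branch of the logarithm with $\log\pi\in K$, and let $\Li_k$ be the resulting $p$--adic polylogarithms of Coleman \cite{Col}. For a smooth $R$--scheme, Besser \cite{Bes1} defined a regulator from the Adams eigenspace $K_{2n-r}^{(n)}$ of rational $K$--theory to syntomic cohomology in degree $r$ and weight $n$. Our aim is to evaluate it on the elements that come from polylogarithmic complexes.

For a field $F$ of characteristic zero and $n\ge2$, de Jeu \cite{dJ} constructed a complex $\cM(F)$,
\[
M_n\to M_{n-1}\otimes F_\Q^*\to\dots\to M_2\otimes\W^{n-2}F_\Q^*\to F_\Q^*\otimes\W^{n-1}F_\Q^*,
\]
placed in degrees $1,\dots,n$. The space $M_k$ is spanned by symbols $[f]_k$ with $f\ne0,1$, and $\dd([f]_k\otimes\g)=[f]_{k-1}\otimes f\wedge\g$, where $[f]_1=1-f$. Dividing by the subcomplex generated by the $([f]_k+(-1)^k[1/f]_k)\otimes\g$ with $k\ge2$ gives a complex $\tM(F)$ that ends in $\W^nF_\Q^*$.

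The complex $\cM(F)$ is a subquotient of one row of a spectral sequence converging to $K_*^{(n)}(F)$. We say that $\alpha\in K_{2n-r}^{(n)}(F)$ \emph{corresponds} to a cocycle $\xi$ of degree $r$, in either complex, if $\xi$ is the image of a permanent cycle of this row that detects $\alpha$. The Beilinson--Soul\'e conjecture implies that this relation is a map
\begin{equation}\label{edge}
H^r(\tM(F))\cong H^r(\cM(F))\to K_{2n-r}^{(n)}(F).
\end{equation}
For $r=n-1$ and $r=n$ this is known unconditionally \cite[Section~3]{BdJ}.

The main theorem of Besser and de Jeu \cite[Theorem~1.6]{BdJ} says that for $r=1$, and $F$ embedded in a $p$--adic field, \eqref{edge} followed by the regulator sends $[x]_n$ to $\pm(n-1)!\,L_{\md,n}(x)$, provided that only \emph{special units} occur, i.e., elements for which $x$ and $1-x$ are both units. Here $L_{\md,n}$ is any combination $\sum_{j<n}b_j\Li_{n-j}\log^j$ with $b_0=1$ and $L_{\md,n}(z)+(-1)^nL_{\md,n}(1/z)=0$. We shall remove both the restriction on $r$ and the restriction on the symbols. The target of the regulator for $R$ is zero when $r>1$, so we have to allow valuation rings with a transcendental residue field.

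Let $A$ be a smooth $R$--algebra, of any dimension, such that $A$ and $A/\pi A$ are domains. Let $\O=A_{(\pi)}$, a discrete valuation ring, and let $F$ be its field of fractions. Choose an $R$--linear lift $\phi$ of the $q$--th power map to the weak completion $A^\dagger$, and write $\phi_n=\phi/q^n$. If $\Omega^\bullet$ is the Monsky--Washnitzer complex of $A^\dagger_K=A^\dagger\otimes K$, the syntomic complex in the style of Gros, which is the one used in \cite[Section~4]{BdJ}, is
\begin{equation}\label{cone}
\Syn(A,n)=\Cone\bigl(\Omega^{\ge n}\xrightarrow{1-\phi_n}\Omega^\bullet\bigr)[-1],\qquad
\dd(x,y)=(\dd x,(1-\phi_n)x-\dd y).
\end{equation}
Let $\Syn(\O,n)$ be the direct limit of the $\Syn(A[1/a],n)$ for $a\notin\pi A$.

We need some functions and forms. Write $x^{[j]}=x^j/j!$. For $g\in F^*$, for $\g=g_1\wedge\dots\wedge g_s$, and for a variable $t$, put $\dlog\g=\bigwedge_i\dlog g_i$ and
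\begin{gather*}
\delta(g)=\log g-q^{-1}\log\phi g,\qquad
\gamma_t(g)=t\dlog g+(1-t)q^{-1}\dlog\phi g,\\
\tau_t(\g)=\sum_{i=1}^s(-1)^{i-1}\delta(g_i)\bigwedge_{j\ne i}\gamma_t(g_j).
\end{gather*}
For $f\in F\setminus\{0,1\}$ put
\begin{align*}
P_k(f)&=\Li_k(f)-\sum_{j=1}^kq^{-j}\Li_j(\phi f)\,\delta(f)^{[k-j]},\\
P_{\md,k}(f)&=P_k(f)+\frac1{k!}\,\delta(f)^{k-1}\delta(1-f),\\
\theta_{k,t}(f)&=t^{[k-1]}\,\delta(f)^{k-2}\bigl(\delta(f)\,\gamma_{t/k}(1-f)-\delta(1-f)\,\gamma_{t/k}(f)\bigr),
\end{align*}
the last two for $k\ge2$. All of these are overconvergent (Lemma~\ref{overconv}).

\begin{thm}\label{main}
Let $\O$, $F$ and $\phi$ be as above, and let $n\ge2$.
\begin{enumerate}
\item The syntomic regulator of $\O$ factors through a map
\[
\reg:K_{2n-r}^{(n)}(F)\to H^r(\Syn(\O,n)),
\]
which is constructed in Section~\ref{sec:syn}.
\item There is a map of complexes $\rho:\tM(F)\to\Syn(\O,n)$, given for $2\le k\le n$ by
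\[
\rho([f]_k\otimes\g)=(-1)^k\Bigl(0,\;P_{\md,k}(f)\dlog\g+\int_0^1\theta_{k,t}(f)\wedge\tau_t(\g)\,\dd t\Bigr),
\]
and in degree $n$ by $\rho(\g)=\bigl(\dlog\g,\int_0^1\tau_t(\g)\,\dd t\bigr)$.
\item Let $1\le r\le n$. If $\alpha\in K_{2n-r}^{(n)}(F)$ corresponds to $\xi$, then $\reg(\alpha)$ is the class of $\pm(n-1)!\,\rho(\xi)$. In particular, whenever \eqref{edge} is defined, its composition with the regulator is induced by $\pm(n-1)!\,\rho$.
\end{enumerate}
\end{thm}

The integrands are polynomials in $t$. As in \cite{BdJ}, the sign reflects the conventions behind \eqref{edge}. It depends only on $n$ and $r$.

The smallest case is $A=R$, $\phi=\mathrm{id}$, $r=1$. Then $(1-q^{-n})^{-1}P_{\md,n}$ is one of the functions $L_{\md,n}$, and the factor $(1-q^{-n})^{-1}$ is the normalization of \cite[Definition~4.6]{BdJ}. So we recover the formula of Besser and de Jeu, and in the generality predicted by their Conjecture~1.14.

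\begin{corollary}\label{points}
Let $K'\subset\C_p$ be a complete discretely valued field. If $\alpha\in K_{2n-1}^{(n)}(K')$ corresponds to $\sum c_i[x_i]_n$, then its regulator, normalized as in \cite{BdJ}, equals $\pm(n-1)!\sum c_iL_{\md,n}(x_i)$.
\end{corollary}

The ring $\O$ sees a single component of the reduction of a variety. Our second result needs no model. Let $B$ be a smooth connected affine variety over $K$ with a smooth compactification $X$. We enlarge $K$ so that $B$ has a rational point $b$ and the analytic motives of $B$ and $X$ are unipotent (see Section~\ref{sec:syn}). De Rham cohomology then carries a linear Hyodo--Kato Frobenius $\Phi$, for which we use the motivic construction of \cite{BGV}. With $\Phi$ in place of $\phi$ in \eqref{cone}, and with $(0,y)$ identified with the class of $y$, we get for $r<n$ a regulator
\[
\reg:K_{2n-r}^{(n)}(B)\to H_\dr^{r-1}(B).
\]

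\begin{thm}\label{bad}
Let $1\le r<n$ and $k=n-r+1$. Suppose that $\alpha\in K_{2n-r}^{(n)}(B)$ corresponds over the function field to a cocycle $\xi=\sum c_i[f_i]_k\otimes\g_i$ of $\cM$, and that $B$ is small enough for this to hold over $B$ \textup{(}Remark~\ref{spread}\textup{)}. Let $\cP$ be the unipotent connection spanned over $\O(B)$ by the germs at $b$ of $1$ and of the $\Li_j(f_i)$ with $j\le k$.
\begin{enumerate}
\item $\cP$ has a unique Frobenius structure for which evaluation at $b$ is invariant.
\item The form $\Theta=\sum c_i\Li_k(f_i)\dlog\g_i$ is closed, and in $H_\dr^{r-1}(B,\cP)$ we have
\[
\reg(\alpha)=\pm(n-1)!\,(1-q^{-n}\Phi)[\Theta].
\]
\item The map $H_\dr^{r-1}(B)\to H_\dr^{r-1}(B,\cP)$ is injective on the image of $H_\dr^{r-1}(X)$. So \textup{(2)} determines $\reg(\alpha)$ if $\alpha$ comes from $X$.
\end{enumerate}
\end{thm}

\begin{remark}
The case of roots of unity, with $r=1$, is due to Gros \cite{Gro} and Somekawa \cite{Som}, see also \cite[Theorem~1.12]{BdJ}. For $r=n$ the regulator is a cup product, which was studied for curves in \cite{Bes2} and by means of $F$--isocrystals in \cite{AM}. Between these extremes, the closest work is \cite{BdJ2}. It treats $n=3$, $r=2$ for curves with good reduction and expresses the answer by Coleman integrals. Over $\C$, an explicit map from the whole polylogarithmic complex to the Deligne complex was given by Goncharov \cite{Gon}, and $\rho$ is a $p$--adic analogue of it.

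Several ideas in the proofs are borrowed. Regarding the polylogarithm as an extension by symmetric powers of a Kummer motive goes back to Beilinson and Deligne, see \cite{BD} and \cite{HW}. Its syntomic realization on the thrice punctured line was determined by Bannai \cite{Ban}. Obtaining regulators from realization functors follows \cite{DM} and \cite{DN}. The use of the distribution relation to fix a constant is taken from \cite{BdJ}.
\end{remark}

\begin{remark}
Two things are not achieved here. We do not construct \eqref{edge} without the Beilinson--Soul\'e conjecture when $r<n-1$; what is unconditional is the map $\rho$, and the formula for every $\alpha$ that exists. Also, if $\alpha$ does not come from $X$, then Theorem~\ref{bad} gives only the image of $\reg(\alpha)$ in the cohomology of $\cP$.
\end{remark}

The plan is as follows. Section~\ref{sec:prelim} deals with the functions $P_k$. In Section~\ref{sec:k} we map de Jeu's spectral sequence to that of a Koszul filtration on the motive $\Q(n)$. Section~\ref{sec:syn} makes the regulator into a functor on Tate motives over the generic fiber, which is why special units will play no role. In Section~\ref{sec:int} we realize the Koszul filtration in an explicit algebra, and return from it to $\Syn(A,n)$ by an integration. The symbols are computed in Section~\ref{sec:symb}, and the proofs are completed in Sections~\ref{sec:end} and~\ref{sec:bad}.

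\smallskip
\noindent\textbf{Notation:} For an affine scheme $B$ we write $B^\flat$ for the set of $f$ such that $f$ and $1-f$ lie in $\O(B)^*$. A \emph{pair} $(A,\phi)$ is always as above, and maps of pairs commute with $\phi$. We put $B_A=\Spec A[1/p]$.

\section{Preliminaries on polylogarithms}\label{sec:prelim}

We use the following facts from \cite[Sections~VI and~VII]{Col}, most of which are recalled in \cite[Sections~1 and~2]{BdJ}. The $\Li_k$ are locally analytic on $\C_p\setminus\{1\}$ and Galois equivariant over $K$. We have $\Li_1(z)=-\log(1-z)$, $\dd\Li_k=\Li_{k-1}\dlog z$, and
\[
\Li_k(z)+(-1)^k\Li_k(1/z)=-(\log z)^{[k]},\qquad
\Li_k(z^m)=m^{k-1}\sum_{\zeta^m=1}\Li_k(\zeta z).
\]
The function $\Li_k$ is rigid analytic for $|z|<1$. The function $\Li_k(z)+\log(1-z)(\log z)^{[k-1]}$ is rigid analytic for $|1-z|<1$. Finally, $\Li_k(z)-p^{-k}\Li_k(z^p)$ is an overconvergent power series in $1/(1-z)$.

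Let $(A,\phi)$ be a pair. Since $\pi$ is prime in $A$, a unit $g$ on $B_A$ has the form $\pi^au$ with $u\in A^*$. Hence
\[
\delta(g)=a(1-q^{-1})\log\pi+q^{-1}\log(u^q/\phi u)
\]
lies in $A_K^\dagger$. For $f\in B_A^\flat$, the expression $P_k(f)$ is a priori a locally analytic function on the points of the affinoid attached to $A$. The functional equations and the binomial theorem give
\begin{align}
P_k(f)+(-1)^kP_k(1/f)&=-\delta(f)^{[k]},\label{inv}\\
P_k(f^m)&=m^{k-1}\sum_{\zeta^m=1}P_k(\zeta f).\label{dist}
\end{align}
In \eqref{dist} we assume that $m$ is prime to $p$, that $A$ contains the $m$--th roots of unity, which $\phi$ then permutes, and that $f^m\in B_A^\flat$.

\begin{lemma}\label{overconv}
For every $f\in B_A^\flat$ the function $P_k(f)$ lies in $A_K^\dagger$.
\end{lemma}

\begin{proof}
A power series over $K$ that converges on the open unit polydisc takes elements of $\pi A^\dagger$ into $A_K^\dagger$. This settles the case $f\in\pi A$, and by \eqref{inv} also the case $1/f\in\pi A$.

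If $1-f\in\pi A$, then modulo $A_K^\dagger$ we may replace each $\Li_j(z)$ by $-\log(1-z)(\log z)^{[j-1]}$. Because $q^{-1}\log\phi f+\delta(f)=\log f$, this turns $P_k(f)$ into $-\delta(1-f)(\log f)^{[k-1]}$, which lies in $A_K^\dagger$.

In the remaining case $f$ and $1-f$ are in $A^*$. With $z=f^q$ and $y=\phi f$ we have
\[
P_k(f)=\bigl(\Li_k(f)-q^{-k}\Li_k(f^q)\bigr)+q^{-k}\Bigl(\Li_k(z)-\sum_{j=1}^k\Li_j(y)(\log(z/y))^{[k-j]}\Bigr).
\]
The first bracket is a telescoping sum of overconvergent series in the $1/(1-f^{p^i})$. By differentiating in $y$ within the residue disc of $z$, one sees that the second bracket is
\[
\int_y^z(\log(z/w))^{[k-1]}\frac{\dd w}{1-w}=\int_0^1(-\log(1-tx_1))^{[k-1]}\frac{x_2\,\dd t}{1+tx_2},
\]
where $x_1=(z-y)/z$ and $x_2=(z-y)/(1-z)$. This series converges on the open bidisc, and $x_1,x_2\in\pi A^\dagger$.
\end{proof}

\section{Some motivic cohomology}\label{sec:k}

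We work with stable $\infty$--categories, and monoidal always means symmetric monoidal. Let $B$ be a connected regular affine scheme over $\Q$ of finite dimension, and let $\DA(B)$ be its category of motives with rational coefficients. Write $H^i(B,M)=\Hom(\Q,M[i])$. By \cite[Sections~14 and~16]{CD} we have $H^r(B,\Q(n))=K_{2n-r}^{(n)}(B)$. The same holds for relative $K$--theory and for $K$--theory with supports of smooth $B$--schemes, compatibly with products and localization. In weight one, $H^1(B,\Q(1))=\O(B)_\Q^*$ and the lower groups vanish.

Let $V$ be a finite dimensional $\Q$--vector space with a map to $\O(B)_\Q^*$. We denote an element of $V$ and its image by the same letter. There is a tautological map $V(-1)[-1]\to\Q$, whose cone is the Kummer motive $\cK$. Put
\[
\cL_k=(\Sym^{k-1}\cK)(k).
\]
View the tautological map as a filtration of $\Q$ with two steps. Its $(n-1)$--st symmetric power, twisted by $n$, is a filtration
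\begin{equation}\label{koszul}
\sigma^{n-1}\to\dots\to\sigma^1\to\sigma^0=\Q(n),\qquad
\mathrm{gr}^s=\cL_{n-s}\otimes\W^sV[-s].
\end{equation}
The first connecting map is a map $\partial:H^1(B,\cL_n)\to H^1(B,\cL_{n-1})\otimes V$. Up to sign, the later ones are $x\otimes\g\mapsto\partial x\wedge\g$. Unless $V$ is specified, we pass to the limit over the finite dimensional subspaces of $\O(B)_\Q^*$.

\begin{definition}
A class $\alpha\in H^r(B,\Q(n))$ has \emph{leading term} $\eta\in H^1(B,\cL_{n-r+1})\otimes\W^{r-1}V$ if some $\beta\in H^r(B,\sigma^{r-1})$ maps to both $\alpha$ and $\eta$.
\end{definition}

\begin{proposition}\label{compare}
For $f\in B^\flat$ \textup{(}with a chosen lift to $V$\textup{)} there are classes $\lambda_k(f)\in H^1(B,\cL_k)$, natural in $B$ and $V$, such that
\begin{equation}\label{recursion}
\lambda_1(f)=1-f,\qquad\partial\lambda_k(f)=\lambda_{k-1}(f)\otimes f.
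\end{equation}
For a field $F$, the rule $[f]_k\otimes\g\mapsto\lambda_k(f)\otimes\g$ defines a map $\lambda$ on $\cM(F)$. If $\alpha$ corresponds to a cocycle $\xi$ of $\cM(F)$, then $\alpha$ has leading term $\pm(n-1)!\,\lambda(\xi)$.
\end{proposition}

\begin{proof}
We recall the construction of \cite[Section~3]{dJ}, following \cite[Section~3]{BdJ}. Let $Y=\PP^1_F\setminus\{1\}$ and $\square=\{0,\infty\}$, and let $U\subset F\setminus\{0,1\}$ be finite. The spectral sequence comes from filtering the multi relative $K$--theory of $(Y^{n-1};\square^{n-1})$ by supports in the loci where at least $s$ coordinates lie in $U$. One takes the limit over $U$.

The cohomological motive of $(Y;\square)$ is $\Q[-1]$, and with supports in $u\in U$ it is $\Q(-1)[-2]$. The map that forgets the support is the class of the point $u$ in $\mathrm{Pic}(Y;\square)_\Q=F_\Q^*$, which is $u^{\pm1}$. So for $n=2$ the filtration is, up to shift and sign, the tautological one for $V=\Q[U]$. By the K\"unneth formula, the filtration for general $n$ is its $(n-1)$--st tensor power. Now map $\Q[U]$ to a subspace $V\subset F_\Q^*$, and project the tensor power to the symmetric power. This gives a map from de Jeu's spectral sequence to that of \eqref{koszul}, which is $\pm1$ on the abutment.

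The complex $\cM(F)$ is the alternating part of a subcomplex of one row, divided by the subcomplex generated by products with $(1+I)^*=K_1^{(1)}(Y\setminus U;\square)$. That row maps to the row formed by the $H^1(F,\cL_{n-s})\otimes\W^sV$. The group $(1+I)^*$ maps to $H^0(F,\cK(1))=\ker(V\to F_\Q^*)=0$. Hence we obtain a map of complexes defined on $\cM(F)$.

The symbol $[f]_k$ is pulled back from a universal element $[S]_k$ over $\Spec\Q[S,S^{-1},(1-S)^{-1}]$, where the same construction applies with $U=\{S\}$. The boundary of $[S]_k$ is $\sum_{i=1}^{k-1}(-1)^i[S]_{k-1}|_{t_i=S}$. The signs are the Koszul signs due to the shift in $\Q[-1]$, so these $k-1$ terms have the same image in the symmetric power. Thus the image of $[S]_k$, divided by $\pm(k-1)!$ with a suitable sign, satisfies \eqref{recursion}. We define $\lambda_k(f)$ by pulling it back.

The element $[f]_{n-s}\otimes u_1\wedge\dots\wedge u_s$ is a universal multiple of the alternation of $[f]_{n-s}$, placed on the locus $t_1=u_1,\dots,t_s=u_s$. So its image is $c_s\lambda_{n-s}(f)\otimes u_1\wedge\dots\wedge u_s$, where $c_s$ depends only on $n$ and $s$, and $c_0=\pm(n-1)!$. Comparing the differentials for algebraically independent $f,u_1,\dots,u_s$ gives $c_{s+1}=\pm c_s$. So the map of complexes is $\pm(n-1)!\,\lambda$ in each degree. The last claim follows because it comes from a map of filtered objects.
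\end{proof}

Let $C_1(B)=\O(B)_\Q^*$, and for $k\ge2$ let $C_k(B)\subset H^1(B,\cL_k)$ be the span of the $\lambda_k(f)$. The spaces $C_k(B)\otimes\W^{n-k}\O(B)_\Q^*$ form a complex $\cC(B)$ with differential $x\otimes\g\mapsto\partial x\wedge\g$, and $\lambda$ is a map of complexes $\cM(F)\to\cC(F)$.

\begin{remark}\label{spread}
Motivic cohomology commutes with filtered direct limits of rings. So if $F$ is the limit of rings $\O(B)$, then $\cC(F)$ is the limit of the $\cC(B)$. If $\alpha$ corresponds to $\xi$, then $\alpha$, $\lambda(\xi)$ and the class $\beta$ linking them are defined over some $B$. We then say that $\alpha$ corresponds to $\xi$ \emph{over $B$}.
\end{remark}

\section{Syntomic regulators on the generic fiber}\label{sec:syn}

We quote three results on the category $\RigDA(K)$ of rational rigid analytic motives. Algebras are commutative.

\begin{itemize}
\item[(R1)] There is a monoidal functor $\DA(\kappa)\to\RigDA(K)$ that takes the special fiber of a smooth formal $R$--scheme to its generic fiber, naturally in the formal scheme. Objects of the localizing subcategory generated by its image are called \emph{unipotent}. The right adjoint $\chi$ identifies unipotent motives with $\chi\Q$--modules in $\DA(\kappa)$. The class of $\pi$ identifies $\chi\Q$ with $\Q\oplus\Q(-1)[-1]$, the free algebra on $\Q(-1)[-1]$. The analytic motive of a smooth variety becomes unipotent over a finite extension of $K$. See \cite[Section~3]{AGV} and \cite[Section~4]{BGV}.
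\item[(R2)] The de Rham cohomology of smooth dagger spaces is represented by an algebra $E^\dagger$ in $\RigDA(K)$. Through the Monsky--Washnitzer comparison, $E_\rig=\chi E^\dagger$ represents rigid cohomology with coefficients in $K$. See \cite{Vez} and \cite[Section~4]{BGV}.
\item[(R3)] Algebraic de Rham cohomology with its Hodge filtration is represented by a filtered algebra $\Fil^\bullet E_\dr$ in $\DA(K)$, see \cite{DM} and \cite{DN}. The analytification of $E_\dr$ maps to $E^\dagger$, and this induces the comparison isomorphism $H_\dr^*(B)\cong H_\dr^*(B^\an)$.
\end{itemize}

The $q$--th power Frobenius of $\kappa$--schemes gives an automorphism of the algebra $E_\rig$. To make it an automorphism of $\chi\Q$--algebras, we need a path between two algebra maps $\chi\Q\to E_\rig$. As $\chi\Q$ is free, the space of these maps has $\pi_0=H^1_\rig(\Spec\kappa)=0$ and $\pi_1=H^0_\rig(\Spec\kappa)=K$. So such paths exist and form a torsor under $K$. We fix one, to be specified in Proposition~\ref{besser}. By (R1) we get a unipotent algebra $E$ with an automorphism $\Phi$, and a map $E\to E^\dagger$ that is an equivalence on maps out of unipotent motives. In this way $\Phi$ acts on the de Rham algebra of every smooth dagger space with unipotent motive, compatibly with all morphisms.

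\begin{remark}
The linearized Hyodo--Kato Frobenius of \cite{BGV} arises from one of these paths. The regulator below is built from $\Phi$ on the pattern of \cite{NN} and \cite{DN}, with the monodromy operator left out. No comparison with \'etale cohomology is used.
\end{remark}

We consider a smooth affine $B$, a dagger space $Z$ over $B^\an$, and a model $\Omega$ of the de Rham algebra of $Z$, in two situations.
\begin{itemize}
\item[(a)] $(A,\phi)$ is a pair, $B=B_A$, $Z$ is the dagger affinoid of $A_K^\dagger$, and $\Omega$ is the Monsky--Washnitzer complex. By (R1) and (R2), $\Phi$ is the action of the Frobenius of $A/\pi A$. So it is given by $\phi$, naturally for maps of pairs.
\item[(b)] $Z=B^\an$ has a unipotent motive, and $\Omega$ is the algebraic de Rham complex of $B$.
\end{itemize}
Filter $\Omega$ by $\Fil^j=\Omega^{\ge j}$. Let $\cD$ be the monoidal stable $\infty$--category of filtered differential graded $\Omega$--modules $M$ together with a Frobenius structure, i.e., an equivalence $\Phi^*M\to M$ of the underlying modules. The twist $M(n)$ has $\Fil^jM(n)=\Fil^{j+n}M$ and Frobenius $q^{-n}\Phi$. The complex of maps from $\Omega$ to $M$ is
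\[
\Syn(M)=\Cone\bigl(\Fil^0M\xrightarrow{1-\Phi}M\bigr)[-1].
\]
In situation (a) we have $\Syn(\Omega(n))=\Syn(A,n)$. By a Tate motive we mean an object of the thick subcategory of $\DA(B)$ generated by the $\Q(n)$.

\begin{proposition}\label{functor}
There is an exact monoidal functor $\cR$ from Tate motives over $B$ to $\cD$, with $\cR\Q(n)=\Omega(n)$, that commutes with pullback along maps of $(B,Z)$.
\end{proposition}

\begin{proof}
The complexes $R\Gamma(B,M\otimes\Fil^\bullet E_\dr)$ form a filtered module over the de Rham algebra of $B$ with its Hodge filtration. That algebra maps to $\Omega$, and we let $\cR M$ be the extension of scalars. On underlying modules there are maps
\[
\cR M\to R\Gamma(Z,M\otimes E^\dagger)\leftarrow R\Gamma(Z,M\otimes E)
\]
of exact lax monoidal functors. They are equivalences for $M=\Q(n)$, because the motive of $Z$ is unipotent. Hence they are equivalences for all Tate motives, and the automorphism $\Phi$ of $E$ gives a map $\Phi^*\cR M\to\cR M$. For $M=\Q(n)$ we get $\Omega(n)$. The map just defined and the map $\cR M\otimes\cR M'\to\cR(M\otimes M')$ are equivalences on these generators, so they always are. Each step commutes with pullback.
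\end{proof}

We define $\reg:K_{2n-r}^{(n)}(B)\to H^r\Syn(\Omega(n))$ to be the map induced by $\cR$. By construction it factors through the cohomology of
\begin{equation}\label{ms}
\Cone\bigl(\Fil^nR\Gamma_\dr(B)\xrightarrow{1-q^{-n}\Phi}R\Gamma_\dr(Z)\bigr)[-1],
\end{equation}
and in this form it makes sense when $B$ is not affine.

\begin{proposition}\label{besser}
In situation \textup{(a)}, the composition of $\reg$ with $K_*(A)\to K_*(B_A)$ is Besser's regulator. There is a unique choice of the path defining $\Phi$ for which, for all pairs,
\begin{equation}\label{units}
\reg(g)=(\dlog g,\delta(g))\qquad(g\in\O(B_A)^*).
\end{equation}
\end{proposition}

\begin{proof}
Let $B$ and $Z$ be the algebraic and the dagger generic fiber of a smooth $R$--scheme. By (R2), \eqref{ms} is then the modified syntomic complex of \cite{Bes1} for the $q$--th power Frobenius. Our regulator and Besser's are both maps of presheaves from $K$--theory to this complex. They are therefore determined by universal classes in degree $2n$ on the $BGL_N$. The odd rigid cohomology of $BGL_N$ vanishes, so these classes are determined by their images in de Rham cohomology (cf.\ the end of \cite[Appendix~A]{BdJ}). In both cases the image is the Chern character. This proves the first claim.

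For $g\in A^*$, \eqref{units} is now \cite[Proposition~10.3]{Bes1}. It remains to treat $g=\pi$, and by naturality we may take $A=R$. The class of $\pi$ is the free generator of $\chi\Q$. So changing the path by $c\in K$ changes $\reg(\pi)\in H^1\Syn(R,1)=K$ by $\pm c$, and exactly one path gives the value $\delta(\pi)$.
\end{proof}

We use this path from now on. The field $F$ of Theorem~\ref{main} is the limit of the $A[1/pa]$ with $a\notin\pi A$, so Proposition~\ref{besser} proves part (1) of that Theorem.

\section{The Koszul algebra and the integration process}\label{sec:int}

Let $\cB=\Omega\otimes\Sym V\otimes\W V$ be the graded commutative $\Omega$--algebra on symbols $\ell_v$ of degree $0$ and $e_v$ of degree $1$, both linear in $v\in V$. Extend $\dd$ to a differential $D$ by
\[
D\ell_v=\dlog v-e_v,\qquad De_v=0.
\]
Extend the filtration multiplicatively, with $\ell_v$ and $e_v$ in $\Fil^1$. In situation (a), extend $\phi$ by
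\[
\phi\ell_v=q(\ell_v-\delta(v)),\qquad\phi e_v=qe_v.
\]
This commutes with $D$, since $q\,\dd\delta(v)=q\dlog v-\phi\dlog v$.

Let $\cB_m$ be the part of degree at most $m$ in the $\ell_v$ and $e_v$ together, and let $\sigma^s\cB_m$ be its part of degree at least $s$ in the $e_v$. In the variables $\ell_v$ and $D\ell_v$, the algebra $\cB$ is the tensor product of $\Omega$ with a polynomial de Rham algebra. Hence $\Omega\to\cB_m$ is a filtered quasi--isomorphism. The quotient $\cB_m/\sigma^1\cB_m$ is the module $\Omega[\ell]_{\le m}$ of polynomials of degree at most $m$, with the differential $\nabla\ell_v=\dlog v$. For $\g=g_1\wedge\dots\wedge g_s$ we write $e_\g=e_{g_1}\cdots e_{g_s}$.

\begin{lemma}\label{model}
In situation \textup{(a)}, $\cR$ takes \eqref{koszul} to the filtration $\sigma^\bullet\cB_{n-1}(n)$, and $\cR\cL_k=\Omega[\ell]_{\le k-1}(k)$. This is natural in $V$ and in the pair. In situation \textup{(b)} the same holds for the underlying filtered modules. In both situations
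\begin{equation}\label{inject}
H^r\Syn(\cR\sigma^{r-1})\to H^1\Syn(\cR\cL_{n-r+1})\otimes\W^{r-1}V
\end{equation}
is injective.
\end{lemma}

\begin{proof}
In $\Syn(\cB_1(1))$ we have $\dd(\ell_v,0)=(\dlog v,\delta(v))-(e_v,0)$. By \eqref{units}, $\cR$ therefore takes the tautological map $V(-1)[-1]\to\Q$ to the inclusion of $\sigma^1\cB_1$ in $\cB_1\simeq\Omega$. The homotopy involved is unique, because $\Syn(\Omega(1))$ has no cohomology in degrees $\le0$. This gives the naturality. Both modules are finite extensions of shifted twists of $\Omega$, so their derived symmetric powers are the ordinary ones. As $\cR$ is monoidal and $\Sym_\Omega^m\cB_1=\cB_m$, the first claim follows. In situation (b) we argue in the same way with $\Fil^1\Omega$ in place of $\Syn(\Omega(1))$.

The complex $\Fil^k\Omega[\ell]_{\le k-1}$ is zero in degrees $\le0$, so $H^i\Syn(\cR\cL_k)=0$ for $i\le0$. By \eqref{koszul} this gives $H^r\Syn(\cR\sigma^r)=0$, whence the injectivity.
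\end{proof}

For the rest of this Section we are in situation (a). Since $\Syn(\cR\cL_k)$ is zero in degree $0$, a class in $H^1\Syn(\cR\cL_k)$ is the same as a cocycle $(\omega,\epsilon)$. Here $\omega\in\Omega^1[\ell]$ is homogeneous of degree $k-1$, $\epsilon\in A_K^\dagger[\ell]_{\le k-1}$, and
\begin{equation}\label{cocycle}
\nabla\omega=0,\qquad\nabla\epsilon=(1-\phi_k)\omega.
\end{equation}
In $\Syn(\cB_{k-1}(k))$ the differential of such a pair is $\sum_v(\partial\omega/\partial\ell_v,\partial\epsilon/\partial\ell_v)\,e_v$, where $v$ runs through a basis of $V$. So $\partial$ is realized by $\sum_v\partial/\partial\ell_v\otimes v$, and we take this as our convention for the sign of $\partial$.

To return from $\cB$ to $\Omega$ we use the filtered map of differential graded $\Omega$--algebras
\[
\nu:\cB\to\Omega,\qquad\nu(\ell_v)=0,\quad\nu(e_v)=\dlog v.
\]
It commutes with $\phi$ only up to homotopy. Define a map of algebras $T:\cB\to\Omega[t,\dd t]$ by
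\[
T|_\Omega=\phi,\qquad T\ell_v=-qt\,\delta(v),\qquad Te_v=q\bigl(\gamma_t(v)+\delta(v)\,\dd t\bigr).
\]
It commutes with the differentials because $\gamma_t(v)=\gamma_0(v)+t\,\dd\delta(v)$. At $t=0$ it is $\phi\nu$, and at $t=1$ it is $\nu\phi$. If $Tx=y+\dd t\wedge z$ with $y,z\in\Omega[t]$, put $h(x)=q^{-n}\int_0^1z\,\dd t$. Then
\[
\dd h+hD=\nu\phi_n-\phi_n\nu,
\]
and $h$ vanishes on $\Omega$. With the signs of \eqref{cone}, this says exactly the following.

\begin{lemma}\label{down}
The formula $\Pi(x,y)=(\nu x,\nu y+hx)$ defines a map of complexes $\Syn(\cB(n))\to\Syn(A,n)$, which is the identity on $\Syn(A,n)$. \qed
\end{lemma}

\section{Regulators for the symbols}\label{sec:symb}

Let $(A,\phi)$ be a pair and $f\in B_A^\flat$. Allowing locally analytic coefficients in $\cB$, we put
\[
\omega_k=\ell_f^{[k-1]}\dlog(1-f),\qquad
G_k=\sum_{j=1}^k(-1)^j\Li_j(f)\,\ell_f^{[k-j]},\qquad
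\epsilon_k=(1-\phi_k)G_k.
\]
All three are zero for $k=0$. The differential equations of the $\Li_j$, and the identity $\dlog f\wedge\dlog(1-f)=0$, give
\begin{equation}\label{diffs}
D\omega_k=\omega_{k-1}e_f,\quad DG_k=\omega_k-G_{k-1}e_f,\quad D\epsilon_k=(1-\phi_k)\omega_k-\epsilon_{k-1}e_f.
\end{equation}
Expanding $\phi_kG_k=\sum_j(-1)^jq^{-j}\Li_j(\phi f)(\ell_f-\delta(f))^{[k-j]}$ we find
\begin{equation}\label{eps}
\epsilon_k=\sum_{j=1}^k(-1)^jP_j(f)\,\ell_f^{[k-j]}.
\end{equation}
By Lemma~\ref{overconv}, $(\omega_k,\epsilon_k)$ is therefore a cocycle as in \eqref{cocycle}.

\begin{proposition}\label{symbols}
We have $\cR\lambda_k(f)=(\omega_k(f),\epsilon_k(f))$ for all $k\ge1$ and all $f\in B_A^\flat$.
\end{proposition}

\begin{proof}
For $k=1$ this is \eqref{units}. Both sides satisfy the recursion \eqref{recursion}. A homogeneous polynomial of positive degree is determined by its partial derivatives, so the first components agree for all $k$. Let $\Delta_k(f)$ be the difference of the second components. Then
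\[
\nabla\Delta_k(f)=0,\qquad\partial\Delta_k(f)=\Delta_{k-1}(f)\otimes f.
\]
Let $k\ge2$, and assume that $\Delta_{k-1}$ vanishes for all pairs, all $V$ and all $f$. Then $\Delta_k(f)$ is an element $c(f)$ of the field of constants $H^0(\Omega)$. It does not depend on $V$, and it is compatible with maps of pairs. These are injective on constants. Moreover $\Delta_{k+1}(f)=c(f)\ell_f+c'$ with $c'\in A_K^\dagger$, so that
\begin{equation}\label{exact}
c(f)\dlog f+\dd c'=0.
\end{equation}

Suppose first that $1-f\notin\pi A$, and write $f=\pi^au$ with $u\in A^*$. Let $z$ be a variable, let $w=\pi^{-\min(a,0)}(1-\pi^az)$, and put $A'=A[z,1/zw]$. Extend $\phi$ to $A'^\dagger$ by $\phi z=z^q+\phi u-u^q$. Then $z\mapsto u$ is a map of pairs $A'\to A$ that sends $\pi^az\in B_{A'}^\flat$ to $f$. The form $\dlog(\pi^az)$ is not exact, since on a fiber over $A$ it has residue $1$ at $z=0$. By \eqref{exact} we get $c(\pi^az)=0$, and hence $c(f)=0$.

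Now let $f=1-\pi^au$ with $a>0$ and $u\in A^*$. We claim that $c(1-\pi^au)=c(1-\pi^au')$ for any $u'\in A^*$ with $1-\pi^au'\in A^*$. Assume first that $u-u'$ is a unit. Let $j(z)\in\pi A^\dagger[z]$ be the linear polynomial with $j(u)=\phi u-u^q$ and $j(u')=\phi u'-u'^q$. On $A[z,z^{-1},(1-\pi^az)^{-1}]$ use the lift $\phi z=z^q+j(z)$. Then $z\mapsto u$ and $z\mapsto u'$ are both maps of pairs, and the constant $c(1-\pi^az)$ does not involve $z$. This gives the claim. In general we adjoin a variable $y$ with $\phi y=y^q$, invert $y(y-u)(y-u')(1-\pi^ay)$, and compare both $u$ and $u'$ with $y$.

Choose $m>1$ prime to $p$. The lift $\phi$ extends to the weak completion of any \'etale $A$--algebra, so we may assume that $A$ contains the $m$--th roots of unity. In $M_k(F)$ one has $[f^m]_k=m^{k-1}\sum_\zeta[\zeta f]_k$ by \cite[Proposition~6.1]{dJ}. After localizing $A$, the same relation holds for the $\lambda_k$ over $B_A$, by Remark~\ref{spread}. Together with \eqref{dist} and \eqref{eps} this gives
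\[
c(f^m)=m^{k-1}\sum_{\zeta^m=1}c(\zeta f).
\]
The terms with $\zeta\ne1$ vanish by the first case. The element $1-f^m$ is $\pi^a$ times a unit, so $c(f^m)=c(f)$ by the claim. Hence $(m^{k-1}-1)c(f)=0$, and $c(f)=0$.
\end{proof}

\begin{corollary}\label{welldef}
The rule $\lambda_k(x)\mapsto\Li_k(x)$ defines a linear map $C_k(K)\to K$.
\end{corollary}

\begin{proof}
Take $A=R$. The operator $1-\phi_k$ is invertible on $K[\ell]_{\le k-1}$, with eigenvalues $1-q^{j-k}$ for $j<k$. So $G_k(x)$ depends linearly on $\lambda_k(x)$, and so does its constant term.
\end{proof}

\section{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) was proved in Section~\ref{sec:syn}. For the other parts we first work over $B=B_A$. Define
\[
\psi:\cC(B)\to\Syn(\cB(n)),\qquad x\otimes\g\mapsto(\cR x)\,e_\g,
\]
where $\cR x$ is regarded as a cocycle. By Proposition~\ref{symbols}, $\psi$ sends $\lambda_k(f)\otimes\g$ to $(\omega_ke_\g,\epsilon_ke_\g)$. By \eqref{diffs} it is a map of complexes.

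Let $\alpha$ have leading term $\eta\in\cC(B)$, by means of a class $\beta$. Then $\eta$ is a cocycle, and $\psi(\eta)$ is a cocycle of $\Syn(\sigma^{r-1}\cB_{n-1}(n))$. Its class and $\cR\beta$ have the same image under the injection \eqref{inject}, so they are equal. By Lemma~\ref{down} we obtain
\begin{equation}\label{key}
\reg(\alpha)=[\Pi\psi(\eta)].
\end{equation}

Next we change $\psi$ by a homotopy, to take care of the inversion relations. Put $u_k=\ell_f^{k-1}\ell_{1-f}/k!$, and set
\[
H(\lambda_k(f)\otimes\g)=(u_ke_\g,0),\qquad H(v\otimes\g)=(\ell_ve_\g,0)\ \text{ in degree }n.
\]
This is well defined, since iterating $\partial$ sends $\lambda_k(f)$ to $(1-f)\otimes f^{\otimes(k-1)}$. Let $\psi'=\psi-\dd H-H\dd$. Then \eqref{key} holds for $\psi'$ too. We claim that $\Pi\psi'$ is given by the formulas for $\rho$. Note that
\begin{equation}\label{Te}
q^{-s}Te_\g=\bigwedge_{i=1}^s\gamma_t(g_i)+\dd t\wedge\tau_t(\g).
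\end{equation}
In degree $n$ we have $\psi'(v\otimes\g)=(e_ve_\g,0)$, and \eqref{Te} gives the claim.

For $k\ge2$ we have $\psi'(\lambda_k(f)\otimes\g)=(\omega'e_\g,\epsilon'e_\g)$, where $\epsilon'=\epsilon_k-(1-\phi_k)u_k$ and
\[
\omega'=\omega_k-Du_k-u_{k-1}e_f=\frac{\ell_f^{k-2}}{k!}\bigl(\ell_f\,\mu_{1-f}-\ell_{1-f}\,\mu_f\bigr),\quad\mu_v=(k-1)\dlog v+e_v.
\]
Thus $\nu\omega'=0$, and $\nu\epsilon'=(-1)^kP_{\md,k}(f)$ by \eqref{eps}. Furthermore $q^{-1}T\mu_v=k\gamma_{t/k}(v)+\delta(v)\,\dd t$. The terms with $\dd t$ cancel in $T\omega'$, and we are left with $q^{-k}T\omega'=(-1)^{k-1}\theta_{k,t}(f)$. Multiplying by \eqref{Te} and moving $\dd t$ to the front gives
\[
h(\omega'e_\g)=(-1)^k\int_0^1\theta_{k,t}(f)\wedge\tau_t(\g)\,\dd t.
\]
This proves the claim.

Now pass to the limit over the localizations of $A$ and compose with $\lambda$. We find that $\rho$ is a map of complexes on $\cM(F)$, and (3) follows from \eqref{key}, Proposition~\ref{compare} and Remark~\ref{spread}. Since $1-1/f=-(1-f)/f$, the definition of $\theta_{k,t}$ and \eqref{inv} give
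\[
\theta_{k,t}(f)+(-1)^k\theta_{k,t}(1/f)=0,\qquad P_{\md,k}(f)+(-1)^kP_{\md,k}(1/f)=0.
\]
So $\rho$ factors through $\tM(F)$.
\end{proof}

\begin{remark}
Equation \eqref{key} was proved before passing to the limit. So if $\alpha$ corresponds to $\xi$ over $B_A$, then the formula for $\reg(\alpha)$ already holds in $H^r\Syn(A,n)$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{points}]
We may assume that the cocycle lies in $\cM(K')$. First let $K'=K$. For a cocycle $\sum c_i\lambda_n(x_i)$ and $j<n$, the sum $\sum c_i\Li_j(x_i)\log^{n-j}x_i$ vanishes, because it factors through $\partial$ by Corollary~\ref{welldef}. Both $(1-q^{-n})^{-1}P_{\md,n}$ and $L_{\md,n}$ differ from $\Li_n$ by terms of this kind. So the claim follows from \eqref{key}.

In general, let $R'$ be the valuation ring of $K'$, so that $\alpha\in K_{2n-1}^{(n)}(R')$. Elements algebraic over $\Q_p$ are dense in $K'$, so there is a finite extension $K\subset K'$ of $\Q_p$ that contains a uniformizer of $K'$. By N\'eron desingularization, $R'$ is a filtered limit of smooth $R$--algebras. For one of them, $A$, the class $\alpha$ is defined over $A$ and has leading term $\pm(n-1)!\sum c_i\lambda_n(f_i)$ over $A[1/p]$.

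The normalized regulator of $\alpha$ over $A$ lies in $H^0_\rig(\Spec A/\pi A)$. It is thus a locally constant function on $\Hom_R(A,R')$. The regulator commutes with extension of the base ring, by the argument with universal classes in Proposition~\ref{besser}. So the value of this function at $x$ is the regulator of $x^*\alpha$. At algebraic points $x$ it equals $\pm(n-1)!\sum c_iL_{\md,n}(f_i(x))$ by the first case. These points are dense because $A$ is smooth, so equality holds at all points by continuity.

So far $\log p\in K$. But $L_{\md,n}(x)$ is a polynomial in $\log p$ by \cite[Proposition~2.6]{BdJ}, and the regulator on $K_*(R')$ involves no branch. Hence the formula holds for every branch.
\end{proof}

\section{Varieties with arbitrary reduction}\label{sec:bad}

We are now in situation (b), with the notation of Theorem~\ref{bad}. The de Rham complex identifies unipotent connections on $B$ with the successive extensions of $\Omega$ among $\Omega$--modules. So $\Phi^*$ is an exact autoequivalence of the category of unipotent connections, and it commutes with taking the fiber at $b$. A unipotent connection with a Frobenius structure becomes an object of $\cD$ if we filter its de Rham complex by the degree of forms. The point $b$ falls under situation (a), with $A=R$.

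For $M$ in $\cD$ there is a natural triangle $\Syn(M)\to\Cone(1-\Phi:M\to M)[-1]\to M/\Fil^0M$. Its connecting map is
\[
\exp:H^{i-1}(M/\Fil^0M)\to H^i\Syn(M).
\]
When $\Phi$ is a map of complexes, $\exp(x)=(\dd x,(1-\Phi)x)$. If $M$ is the $n$--th twist of a connection and $i<n$, then the source and the target of $\exp$ are both $H^{i-1}(M)$, and $\exp$ is $1-q^{-n}\Phi$ in terms of the untwisted Frobenius.

The expressions $\omega_j(f)$ and $G_j(f)$ still make sense, the latter as a germ at $b$, and they satisfy the first two identities of \eqref{diffs}. The first step in the proof of Proposition~\ref{symbols} shows that $\cR\lambda_j(f)$ maps to $\omega_j(f)$ in $H^1(\Fil^0\cR\cL_j)$.

\begin{proof}[Proof of Theorem~\ref{bad}\textup{(1)}]
Let $f$ be one of the $f_i$, and let $\cE_f$ be the extension of $\Omega$ by $\cR\cL_k$ with class $\cR\lambda_k(f)$. As a connection it is $\O(B)[\ell]_{\le k-1}\oplus\O(B)\mathbf e$, where $\mathbf e\in\Fil^0$ and $\nabla\mathbf e=\omega_k(f)$. In the fiber at $b$ we have $(1-\Phi)\mathbf e=\epsilon_k(f(b))$ by Proposition~\ref{symbols}. So $\mathbf e-G_k(f)$ is the germ of a horizontal section, and its value at $b$ is invariant under Frobenius.

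Pairing with these sections gives a horizontal map from $\cE=\bigoplus_i\cE_{f_i}^\vee$ to $\widehat\O_{B,b}$, with image $\cP$. Its value at $b$ is an invariant functional on $\cE_b$. Its kernel is the largest subconnection whose fiber is killed by this functional. So the kernel is stable under Frobenius, and $\cP$ inherits a Frobenius structure for which evaluation $\cP_b\to K$ is invariant. A horizontal map into $\cP$ is determined by its composition with evaluation at $b$. This proves uniqueness. It also shows that the inclusion $\O(B)\to\cP$ respects Frobenius.
\end{proof}

\begin{lemma}\label{expsymb}
The image of $\cR\lambda_k(f_i)$ in $H^1\Syn(\cP\otimes\cR\cL_k)$ is $\exp(G_k(f_i))$.
\end{lemma}

\begin{proof}
Put $f=f_i$ and $M=\cP\otimes\cR\cL_k$. Since $\nabla G_k(f)=\omega_k(f)$ lies in $\Fil^0M$, the element $G_k(f)$ defines a class in $H^0(M/\Fil^0M)$. In the exact sequence
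\[
0\to H^0(M)\to H^1\Syn(M)\to H^1(\Fil^0M)
\]
both classes of the Lemma map to $\omega_k(f)$. So they differ by a horizontal section of $M$, that is, by a formal horizontal section of $\O(B)[\ell]_{\le k-1}$ at $b$. Pull back to $b$ and apply the evaluation map $\cP_b\to K$. By Proposition~\ref{symbols}, the value of the section at $b$ is $\epsilon_k(f(b))-(1-\phi_k)G_k(f(b))=0$. Hence the section is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bad}\textup{(2)}]
Corollary~\ref{welldef}, applied at the $K$--points near $b$, shows that the germ of $\Li_j(f)$ depends linearly on $\lambda_j(f)\in C_j(B)$. By iterating $\partial$, the same holds for $G_j(f)$. Put $G=\sum c_iG_k(f_i)e_{\g_i}$, an element of $\cP\otimes\sigma^{r-1}\cB_{n-1}$. As $\lambda(\xi)$ is a cocycle, \eqref{diffs} gives
\[
DG=\sum c_i\,\omega_k(f_i)e_{\g_i}\in\Fil^n.
\]
We have $\nu G=(-1)^k\Theta$, and $\nu DG=0$ because $k\ge2$. So $\Theta$ is closed.

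Let $\beta$ link $\alpha$ to its leading term. By Lemma~\ref{expsymb}, the classes $\cR\beta$ and $\pm(n-1)!\exp(G)$ in $H^r\Syn(\cP\otimes\cR\sigma^{r-1})$ have the same image in $H^1\Syn(\cP\otimes\cR\cL_k)\otimes\W^{r-1}V$. The proof that \eqref{inject} is injective applies unchanged with coefficients in $\cP$. So the two classes are equal. The map $\nu$ is inverse to the filtered quasi--isomorphism $\cP\otimes\Omega\to\cP\otimes\cB_{n-1}$. Hence $G$ and $\nu G$ have the same class in the cohomology of $\cP\otimes\cB_{n-1}$ modulo $\Fil^n$. By the naturality of $\exp$, the image of $\reg(\alpha)$ in $H_\dr^{r-1}(B,\cP)$ is
\[
\pm(n-1)!\exp(\Theta)=\pm(n-1)!\,(1-q^{-n}\Phi)[\Theta].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bad}\textup{(3)}]
The injectivity is a statement about algebraic connections, so we may embed $K$ in $\C$ and extend scalars. Let $\cI\subset\widehat\O_{B,b}$ be the union of all unipotent subconnections, i.e., the module of iterated integrals from $b$. By Hain and Zucker \cite{HZ}, $\cI$ is a union of admissible unipotent variations of mixed Hodge structure, with $W_0\cI=\O(B)$. Moreover, for every such variation $\mathcal H$, the map $\mathcal H\otimes\mathcal H_b^\vee\to\cI$ that takes matrix coefficients is a map of variations.

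Let $\mathcal H$ be the sum of the pullbacks, under the $f_i$, of the dual of the $k$--th polylogarithm variation \cite{BD}. Let $\cT\subset\cI$ be the module of its matrix coefficients. The vectors $(1,\Li_1(f_i),\dots,\Li_k(f_i))$ solve the polylogarithm differential equations, so $\cP\subset\cT$. The variation $\cT$ is mixed Tate, so $\cT/\O(B)$ has weights $\ge2$. Therefore $H^{r-2}(B,\cT/\O(B))$ has weights $\ge r$, by \cite{Sai}. Its image in $H^{r-1}(B)$ is the kernel of the map to $H^{r-1}(B,\cT)$. The image of $H^{r-1}(X)$ is pure of weight $r-1$, so it meets this kernel trivially. A fortiori it injects into $H^{r-1}(B,\cP)$.

Finally, if $\alpha$ comes from $X$, then $\reg(\alpha)$ comes from $H_\dr^{r-1}(X)$, by the naturality of \eqref{ms}.
\end{proof}

\end{document}
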